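\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\eucl}{\mathrm{eucl}}

\begin{document}

\title{The sharp pinching threshold in the non-collapsed Hamilton--Lott problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$-dimensional Riemannian manifolds satisfying $\varepsilon\R\,g\leq\Ric\leq(\frac12-\varepsilon)\R\,g$, with no assumption on the Weyl tensor. We show that on a non-collapsed ball the scale invariant integral of the scalar curvature decays like a power of the radius. As an application, a complete manifold of this kind with positive asymptotic volume ratio is Ricci flat. The same holds near infinity if the hypotheses are only imposed there, and in this form the constant $\frac12$ is optimal in every dimension. Apart from the borderline case, this determines which convex pinching conditions force a non-collapsed end to be flat.
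\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
This paper is about smooth, connected Riemannian manifolds $(M^n,g)$, $n\geq3$, whose Ricci and scalar curvatures satisfy
\begin{equation}\label{P}
\R\geq0\quad\text{and}\quad \varepsilon\,\R\,g\leq\Ric\leq\left(\tfrac12-\varepsilon\right)\R\,g
\end{equation}
for a constant $\varepsilon\in(0,\frac14)$. The lower bound says that the Ricci tensor is pinched. The upper bound says that the Einstein tensor $G:=\frac12\R\,g-\Ric$ is pinched. The condition is scale invariant and puts no restriction on the Weyl tensor.

Many familiar pinching conditions imply \eqref{P}. Examples are pointwise pinching of the sectional curvature, PIC1 pinching for $n\geq4$, Ricci pinching of a K\"ahler metric for $n\geq 4$, and the bound $0\leq\Ric_{\max}\leq\kappa\Ric_{\min}$ with $1\leq\kappa<n-1$: see Appendix \ref{app-curv}.

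Our first result is local. It turns the pointwise condition \eqref{P}, which says nothing about the size of the curvature, into a subcritical upper bound.

\begin{theo}\label{main-I}
For $n\geq3$, $\varepsilon\in(0,\frac14)$ and $v>0$ there is $C=C(n,\varepsilon,v)$ with the following property. Let $B(p,1)$ be a relatively compact ball in a Riemannian manifold $(M^n,g)$. Assume that \eqref{P} holds on $B(p,1)$ and that $\vol B(p,1)\geq v$. Then
\[
t^{2-n}\int_{B(p,t)}\R\,d\mu\leq C\,t^{\varepsilon}\qquad\text{for all }t\in(0,\tfrac18].
\]
\end{theo}

The motivation comes from the Hamilton--Lott conjecture: a complete $3$-manifold with $\Ric\geq\varepsilon\R\,g\geq0$ is flat or compact. After work of Chen--Zhu \cite{CZ}, it was proved by Lott \cite{Lott}, Deruelle--Schulze--Simon \cite{DSS1} and Lee--Topping \cite{LT1}. Ni \cite[Problem 1.3]{Ni} asked whether in higher dimensions the same hypothesis forces $M$ to be compact or Ricci flat. The question of which pinching conditions give such a theorem is raised in \cite{DSS2}. Following results under stronger hypotheses \cite{CZ,NW,BS,LT2}, the Ricci flow has given the following answer.

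\begin{theo}[\cite{DSS2,DLSST}]\label{known}
A complete PIC1 pinched manifold is flat or compact.
\end{theo}

This was proved by Deruelle--Schulze--Simon \cite{DSS2} when the asymptotic volume ratio $\AVR(g):=\lim_{t\to\infty}t^{-n}\vol B(p,t)$ is positive. Deruelle--Lee--Schulze--Simon--Topping \cite{DLSST} reduced the general case to that one by passing to local covers. Both proofs need a condition on the full curvature tensor which the Ricci flow preserves. Theorem \ref{main-I} removes this need from the rigidity step.

\begin{theo}\label{main-II}
Let $(M^n,g)$ be complete and satisfy \eqref{P}. If $\AVR(g)>0$, then $g$ is Ricci flat.

More generally, $g$ is Ricci flat if there are $v>0$, radii $t_i\to\infty$ and local isometries $(U_i^n,p_i)\to(M,p)$ such that $B(p_i,t_i)\Subset U_i$ and $\vol B(p_i,t_i)\geq vt_i^n$.
\end{theo}

The Eguchi--Hanson metric shows that one cannot conclude flatness. For $n\geq4$ the first statement contains \cite[Theorem 1.3]{DSS2}. The second gives another proof of Theorem \ref{known} for $n\geq4$. Indeed, the required local isometries are obtained by applying \cite[Lemma 5.1]{DLSST} to parabolic rescalings of the flow constructed in \cite{LT2}.

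Our main result needs no hypothesis on a compact part of the manifold, and it identifies the exact threshold. We call $(M^n,g)$ \emph{non-collapsed at infinity} if there are $p\in M$ and $v>0$ such that $\vol B(x,d(p,x)/2)\geq v\,d(p,x)^n$ for all $x$ outside a compact set. For a complete non-compact manifold with $\Ric\geq0$, this is equivalent to $\AVR(g)>0$.

\begin{theo}\label{main-III}
Let $n\geq3$.
\begin{enumerate}
\item (Rigidity) Let $(M^n,g)$ be complete and non-collapsed at infinity. If \eqref{P} holds outside a compact set, then $g$ is Ricci flat outside a compact set.
\item (Sharpness) For every $\delta>0$ there is a complete metric on $\RR^n$, non-collapsed at infinity, such that outside a compact set
\[
\R>0\quad\text{and}\quad\left(\tfrac1{2(n-1)}-\delta\right)\R\,g\leq\Ric\leq\left(\tfrac12+\delta\right)\R\,g.
\]
\end{enumerate}
\end{theo}

In terms of the ratio $\Ric_{\max}/\Ric_{\min}$, the threshold is therefore $n-1$. To compare conditions on the full curvature tensor, call a non-zero, closed, convex, $O(n)$-invariant cone $\mathcal C$ of algebraic curvature tensors a \emph{pinching cone} if its non-zero elements have positive Ricci curvature. Let $\Lambda(\mathcal C)$ be the maximum of $\Ric_{\max}/\R$ on $\mathcal C\setminus\{0\}$.

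\begin{coro}\label{coro-cones}
Let $\mathcal C$ be a pinching cone. Consider complete manifolds which are non-collapsed at infinity and whose curvature lies in $\mathcal C$ outside a compact set. If $\Lambda(\mathcal C)<\frac12$, all of them are flat outside a compact set. If $\Lambda(\mathcal C)>\frac12$, there is a non-compact one with $\R>0$ outside a compact set.
\end{coro}

We do not settle the borderline case $\Lambda(\mathcal C)=\frac12$, nor the collapsed case beyond Theorem \ref{main-II}. The examples in Theorem \ref{main-III} are pinched only near infinity, so they do not answer Ni's question as it is posed.

For K\"ahler metrics, Ni's question was answered by Deng--Ji \cite{DJ} with no assumption on the volume; see also Liu--Ni \cite{LN} and Ni--Shi--Tam \cite{NST}. These works use that the Ricci form is closed. We use instead the contracted Bianchi identity $\Div G=0$, as in Schur's lemma and its $L^2$ version by De Lellis--Topping \cite{DT}. Under \eqref{P}, $G$ behaves like a stationary varifold of dimension larger than $n-2$. On a cone, the classical monotonicity argument (compare \cite{All,Pri}) then makes the mass of $G$ grow faster than $t^{n-2}$. The difficulty is that our cones are singular and that the metrics converge to them only in a weak sense, while $G$ tends to zero and has to be renormalized. We therefore measure $G$ on the regular part only, and remove the singular strata one at a time. The argument borrows Anderson's harmonic radius method \cite{And}, the doubling property of adjoint solutions of elliptic equations \cite{Bau,FS}, and the structure theory of Cheeger--Colding and Cheeger--Naber.

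\subsection{Outline of paper}
Section \ref{sec-basics} contains the monotonicity formula and fixes the setting. Section \ref{sec-eq} shows that the Bianchi identity survives renormalization in harmonic coordinates, and Section \ref{sec-interior} deduces interior estimates for the scalar curvature. Section \ref{sec-limits} describes the limit spaces. Section \ref{sec-integral} proves a Harnack inequality and a criterion for removing singularities. These are combined in Section \ref{sec-decay} to obtain decay near cones. The main theorems are proved in Section \ref{sec-proofs}. The appendices discuss the conditions which imply \eqref{P} and state the results that we quote.

\section{Basics of metrics with pinched Ricci and Einstein tensors}\label{sec-basics}

Throughout the paper,
\[
\alpha:=\varepsilon,\qquad q:=\frac{n-2}{1-2\varepsilon}>n-2+\alpha,\qquad\lambda:=\frac{2\varepsilon}{n-2}.
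\]
Since $\tr G=\frac{n-2}2\R$, condition \eqref{P} is equivalent to $\tr G\geq0$ and
\begin{equation}\label{cone}
\lambda(\tr G)\,g\leq G\leq q^{-1}(\tr G)\,g.
\end{equation}

\begin{defn}
A \emph{stress} on a smooth Riemannian manifold is a Radon measure $T$ with values in symmetric $2$-tensors such that $|T|:=\tr T\geq0$, the inequalities \eqref{cone} hold for $T$, and
\begin{equation}\label{div}
\int\langle T,\nabla W\rangle=0
\end{equation}
for every compactly supported $C^1$ vector field $W$.
\end{defn}

\begin{lemma}[Monotonicity]\label{lem-flux}
Let $T$ be a stress, and let $r>0$ be a smooth function with $|\nabla r|=1$ and $\nabla^2(r^2/2)=g$. Assume that $|T|$ is finite on every set $\{s\leq r\leq t\}$ with $0<s<t<\infty$, and that \eqref{div} holds for $W=f(r)\nabla r$ whenever $f\in C_c^\infty(0,\infty)$. Then
\[
|T|(s\leq r\leq2s)\leq C(n,\varepsilon)\,(s/t)^q\,|T|(t\leq r\leq2t)\qquad\text{for }t\geq4s.
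\]
\end{lemma}

\begin{proof}
For $W=\psi(r)r^{1-q}\nabla r$ with $\psi\geq0$ we have
\[
\nabla W=\psi r^{-q}(g-q\,dr^2)+\psi'r^{1-q}dr^2.
\]
The first term pairs non-negatively with $T$, so $\int\psi'r^{1-q}T(\nabla r,\nabla r)\leq0$. Let $\psi$ increase from $0$ to $1$ on $[s/2,3s]$ with $\psi'\geq1/(4s)$ on $[s,2s]$, stay equal to $1$ on $[3s,t]$, and decrease to $0$ on $[t,2t]$ with $|\psi'|\leq2/t$. The claim follows from $\lambda|T|\leq T(\nabla r,\nabla r)\leq|T|$.
\end{proof}

\noindent\textbf{Main assumption.} $\Omega$ is an open subset of a smooth Riemannian $n$-manifold, and \eqref{P} holds on $\Omega$. With $D(x):=\sup\{t:B(x,t)\Subset\Omega\}$, we have
\begin{equation}\label{NC}
\vol B(x,t)\geq vt^n\qquad\text{for }x\in\Omega,\ t\leq D(x)/2.
\end{equation}
This assumption is in force in Sections \ref{sec-interior}--\ref{sec-decay}. Unless stated otherwise, positive constants $c$ and $C$ depend only on $n,\varepsilon,v$. We write
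\[
\theta(x,t):=t^{2-n}\int_{B(x,t)}\R\,d\mu.
\]
We pass to subsequences without changing notation.

\section{Equations}\label{sec-eq}

Euclidean balls are denoted by $\BB$. For a function or tensor $u$ on a ball $\BB$ of radius $t$, set
\[
\|u\|_{\BB}:=\sup_{\BB}|u|+\sup_{y\in\BB,\ 0<s\leq t}\Big(\frac ts\Big)^{\alpha}\Big(s^{2-n}\int_{\BB\cap\BB_s(y)}|\partial u|^2\Big)^{1/2}.
\]
This norm is scale invariant and does not increase on passing to a smaller ball. It controls the $C^{0,\alpha}$ norm by Morrey's lemma, and it is an algebra norm up to a constant.

In harmonic coordinates, with $\Delta_0$ the Euclidean Laplacian,
\begin{equation}\label{harm}
\mathcal E(g):=\Delta_0g+\partial_aF^a(g)+Q(g)=-2\Ric(g),\qquad F^a(g):=(g^{ab}-\delta^{ab})\partial_bg,
\end{equation}
where $Q(g)$ is quadratic in $\partial g$ with coefficients depending smoothly on $g$. On functions, $\Delta_g=g^{ab}\partial_a\partial_b$.

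The norm above does not control the product of the Christoffel symbols with $G$. We therefore cannot pass to the limit in $\Div G=0$ directly, and we compare $g$ with a smooth solution of $\mathcal E=0$.

\begin{prop}\label{prop-lin}
There is $\eta=\eta(n,\alpha)\in(0,10^{-2})$ with the following property. Let $g_i$ be smooth metrics on $\BB_1$ which satisfy \eqref{P} and $\|g_i-\eucl\|_{\BB_1}\leq\eta$, and for which the coordinates are harmonic. Assume that $0<N_i\to0$ and that, for a constant $A$,
\[
\int_{\BB_1\cap\BB_s(y)}\R_{g_i}\leq AN_i\,s^{n-2+\alpha}\qquad\text{for all }y\text{ and }s.
\]
Then a subsequence converges in $\|\cdot\|_{\BB}$, for every $\BB\Subset\BB_1$, to a smooth Ricci flat metric $g$. Moreover, $N_i^{-1}G(g_i)\,d\mu_{g_i}$ converges weakly to a stress on $(\BB_1,g)$.
\end{prop}

\begin{proof}
Let $\mathcal Nf$ denote the Newton potential of $f$ extended by zero outside $\BB_1$, so that $\Delta_0\mathcal Nf=f$ on $\BB_1$. We use two linear estimates:
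\begin{align*}
\|\mathcal Nf\|_{\BB_1}&\leq C\sup_{y,s}s^{2-n-\alpha}\int_{\BB_s(y)}|f|,\\
\|\partial_a\mathcal NF^a\|_{\BB_1}&\leq C\sup_{y,s}\Big(s^{2-n-2\alpha}\int_{\BB_s(y)}|F|^2\Big)^{1/2}.
\end{align*}
For the first, summing over dyadic annuli bounds $u=\mathcal Nf$ in $C^{0,\alpha}$. The gradient is then bounded by Caccioppoli's inequality
\[
\int_{\BB_s}|\partial u|^2\leq Cs^{n-2}\big(\operatorname{osc}_{\BB_{2s}}u\big)^2+C\big(\operatorname{osc}_{\BB_{2s}}u\big)\int_{\BB_{2s}}|f|.
\]
The second follows from the boundedness of singular integrals on Morrey spaces \cite{Pee}.

Consider the map
\[
h\mapsto\mathcal N\big[-2\Ric(g_i)-Q(g_i)+Q(g_i-h)\big]-\partial_a\mathcal N\big[F^a(g_i)-F^a(g_i-h)\big].
\]
On the set $\|h\|_{\BB_1}\leq\eta$ its Lipschitz constant is at most $C\eta$, which is less than $\frac12$ if $\eta$ is small. The image of $0$ has norm at most $CAN_i$. So for large $i$ there is a fixed point $h_i$ with $\|h_i\|_{\BB_1}\leq CAN_i$.

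By \eqref{harm}, $\bar g_i:=g_i-h_i$ is a weak solution of $\mathcal E(\bar g_i)=0$, bounded in $C^{0,\alpha}\cap W^{1,2}$. H\"older continuous weak solutions of such an elliptic system are smooth, with interior estimates \cite[Chapter VI]{Gia}. Hence $\bar g_i\to g$ locally smoothly, and $g_i\to g$ as claimed.

Write $\Ric$ in the form $\partial\Gamma+\Gamma\ast\Gamma$. Taylor expansion gives, on compact subsets of $\BB_1$,
\begin{equation}\label{taylor}
\Ric(g_i)=\Ric(\bar g_i)+D\!\Ric_{\bar g_i}(h_i)+\partial E_i+E_i',\qquad|E_i|+|E_i'|\leq C\big(|h_i|^2+|\partial h_i|^2\big).
\end{equation}
In particular $\Ric(g)=0$. Now divide \eqref{taylor} by $N_i$. The left hand side converges to a measure $S$. The last two terms tend to zero in distributions, because $E_i$ and $E_i'$ are $O(N_i^2)$ in $L^1_{loc}$. Also $h_i/N_i$ converges weakly in $W^{1,2}$ to some $h$. It follows that $\Ric(\bar g_i)/N_i$ converges weakly in some $H^{-k}_{loc}$ to a limit $\bar S$, and
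\[
S=\bar S+D\!\Ric_g(h).
\]
Both terms on the right are annihilated by $\Div_g-\frac12d\tr_g$. For $\bar S$ this follows from the Bianchi identity for $\bar g_i$ and the smooth convergence $\bar g_i\to g$. For the second term it is the linearized Bianchi identity at the Ricci flat metric $g$. Thus $T=\big(\frac12(\tr_gS)g-S\big)d\mu_g$ satisfies \eqref{div}. Since $g_i\to g$ uniformly, $T$ is the limit of $N_i^{-1}G(g_i)\,d\mu_{g_i}$ and satisfies \eqref{cone}.
\end{proof}

\section{Interior estimates}\label{sec-interior}

\begin{defn}
A \emph{chart of size $t$} at $x\in\Omega$ is a system of harmonic coordinates which maps an open subset of $\Omega$ diffeomorphically onto $\BB_t$, sends $x$ to $0$, and satisfies $\|g-\eucl\|_{\BB_t}\leq\eta$. The \emph{regularity scale} $\rho(x)$ is the supremum of the sizes of charts at $x$. A ball $B(x,s)$ is \emph{regular} if $\rho(x)\geq4s$.
\end{defn}

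Every coordinate ball in a chart is again a chart. Hence $\rho$ is positive and $2$-Lipschitz, unless it is identically infinite. Take the Euclidean trace of \eqref{harm}, test it with a cut-off function, and use $\Ric\geq0$. In a chart of size $1$ this gives
\begin{equation}\label{rough}
\int_{\BB_s(y)}\R\leq Cs^{n-2+\alpha}\qquad\text{if }\BB_{2s}(y)\subset\BB_1.
\end{equation}
In particular $\theta\leq C$ on regular balls. We need a version of \eqref{rough} which is linear in $\R$.

\begin{lemma}[Non-concentration]\label{lem-morrey}
In a chart of size $1$, let $d(y):=1-|y|$. Then
\[
\int_{\BB_s(y)}\R\leq C\Big(\frac s{d(y)}\Big)^{n-2+\alpha}\int_{\BB_1}\R\qquad\text{for }s\leq d(y)/2.
\]
\end{lemma}

\begin{proof}
The supremum of $(d(y)/s)^{n-2+\alpha}\int_{\BB_s(y)}\R$ over these balls is finite by \eqref{rough}. Suppose that its ratio to $\int_{\BB_1}\R$ tends to infinity along a sequence of charts. Choose $(y_i,s_i)$ attaining at least half the supremum. Then $s_i/d(y_i)\to0$.

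Rescale so that $\BB_{s_i}(y_i)$ becomes $\BB_1$, and let $N_i$ be the integral of the rescaled scalar curvature over $\BB_1$. By \eqref{rough}, $N_i\to0$. By the choice of $(y_i,s_i)$, on any bounded set and for large $i$,
\[
\int_{\BB_s(z)}\R\leq CN_i\,s^{n-2+\alpha}.
\]
The rescaled metrics converge to a constant metric on $\RR^n$. Proposition \ref{prop-lin} yields a stress $T\neq0$ on this Euclidean space with $|T|(\BB_s)\leq Cs^{n-2+\alpha}$ for all $s$. Since $q>n-2+\alpha$, letting $t\to\infty$ in Lemma \ref{lem-flux} shows that $T$ vanishes away from the origin. It has no atom at the origin either, which is a contradiction.
\end{proof}

The next proof uses the usual barrier for adjoint solutions \cite{Bau,FS}, with a Whitney decomposition to absorb the errors.

\begin{lemma}[Doubling]\label{lem-doubling}
There is $s_0=s_0(n,\varepsilon)>0$ such that in a chart of size $1$,
\[
\int_{\BB_{2s}}\R\leq C\int_{\BB_s}\R\qquad\text{for }s\leq s_0.
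\]
\end{lemma}

\begin{proof}
We first claim that for every $\tau>0$ the following holds for all sufficiently small $t$. If $y\in\BB_{1/2}$ and $\omega$ is a $1$-form supported in $\BB_t(y)$ with $|\partial\omega|+t|\partial^2\omega|\leq1$, then
\begin{equation}\label{approx}
\Big|\int G^{ab}\partial_a\omega_b\,dx\Big|\leq\tau\int_{\BB_{2t}(y)}\R.
\end{equation}
Otherwise take counterexamples with $t_i\to0$, rescale $\BB_{t_i}(y_i)$ to $\BB_1$, and set $N_i:=\int_{\BB_2}\R$. Then $N_i\to0$ by \eqref{rough}. By Lemma \ref{lem-morrey}, Proposition \ref{prop-lin} applies on $\BB_{3/2}$. The limit metric is constant and the rescaled forms converge in $C^1$, so we contradict \eqref{div}.

Let $\phi(x):=16s^2-|x|^2$ on $\BB_{4s}$. For an integer $k\geq4$,
\[
G^{ab}\partial_a\partial_b\phi^k=4k(k-1)\phi^{k-2}G^{ab}x_ax_b-2k\phi^{k-1}G^{ab}\delta_{ab}.
\]
Since $G\geq\varepsilon\R\,g$, we can fix $k=k(n,\varepsilon)$ such that this is at least $s^2\phi^{k-2}\R$ outside $\BB_s$. On $\BB_s$ it is at least $-Cs^2\phi^{k-2}\R$.

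Take a Whitney covering of $\BB_{4s}$ by balls whose doubles have bounded overlap and on each of which $\phi$ varies by a bounded factor. Let $(\zeta_j)$ be a corresponding partition of unity. Apply \eqref{approx} to suitable multiples of $\zeta_j\,d\phi^k$ and sum over $j$. For small $s$ this gives
\[
\Big|\int_{\BB_{4s}}G^{ab}\partial_a\partial_b\phi^k\,dx\Big|\leq C\tau s^2\int_{\BB_{4s}}\phi^{k-2}\R.
\]
Choosing $\tau$ small, we obtain $\int_{\BB_{4s}}\phi^{k-2}\R\leq C\int_{\BB_s}\phi^{k-2}\R$, which implies the lemma.
\end{proof}

\section{Limit spaces}\label{sec-limits}

Let $X$ be a pointed Gromov--Hausdorff limit of a sequence $(\Omega_i,g_i,x_i)$ satisfying the main assumption, taken where $D$ stays positive. If $D(x_i)\to\infty$, we call $X$ a \emph{complete limit}. The regularity scales converge to a continuous function $\rho:X\to[0,\infty]$, and we set $\Reg:=\{\rho>0\}$. On $\Reg$ the charts converge to harmonic charts for a $C^{0,\alpha}$ Riemannian metric $g$. The metrics converge uniformly in these charts, and the transition maps converge in $C^2$ by Schauder estimates.

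\begin{lemma}\label{lem-flat}
Let $u$ be a locally Lipschitz function on an open set $U\subset\Reg$ which satisfies weakly either
\begin{enumerate}
\item $\Delta u=0$ and $|\nabla u|=1$, or
\item $\Delta u=n$ and $|\nabla u|^2=2u$, with $u$ vanishing at no more than one point.
\end{enumerate}
Then $\int\R_{g_i}\to0$ on compact subsets of $U$. The metrics converge locally in $\|\cdot\|$, the limit $g$ is smooth and Ricci flat on $U$, and $\nabla^2u=\frac{\Delta u}ng$.
\end{lemma}

\begin{proof}
Let $b\in\{0,n\}$ be the value of $\Delta u$. On a small coordinate ball solve $\Delta_{g_i}u_i=b$ with boundary values $u$. Then $u_i\to u$ in $W^{1,2}$, and locally in $C^2$ by Schauder estimates. For a cut-off function $\chi\geq0$, the Bochner formula gives
\[
\int\chi\big(|\nabla^2u_i|^2+\Ric(\nabla u_i,\nabla u_i)\big)\,d\mu_{g_i}=\frac12\int|\nabla u_i|^2\Delta_{g_i}\chi\,d\mu_{g_i}\longrightarrow\frac{b^2}n\int\chi\,d\mu_g.
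\]
As $|\nabla^2u_i|^2\geq b^2/n$, pinching implies $\int\chi\R_{g_i}|\nabla u_i|^2\to0$. This proves the first claim away from the zero of $u$ in case (2), and \eqref{rough} takes care of that point. Lemma \ref{lem-morrey} and Proposition \ref{prop-lin} give the claims about $g$. The formula for $\nabla^2u$ is the equality case of the Bochner formula for $g$.
\end{proof}

The next proof follows the scheme of \cite{And}.

\begin{prop}\label{prop-eps}
There is $\delta>0$ such that if $t\leq D(x)/2$ and $\vol B(x,t)\geq(1-\delta)\vol\BB_t$, then $\rho(x)\geq\delta t$.
\end{prop}

\begin{proof}
Take counterexamples $(x_i,t_i)$ with $\delta_i\to0$. Let $y_i$ minimize $\rho(y)/(t_i/2-d(x_i,y))$ on $B(x_i,t_i/2)$, and rescale so that $\rho(y_i)=1$. Then $\rho\geq\frac12$ on balls about $y_i$ whose radii tend to infinity. By Theorem \ref{thm-CC} and the Bishop--Gromov inequality, the limit based at $y_i$ is $\RR^n$. By Lemma \ref{lem-flat}, the metrics converge locally in $\|\cdot\|$ in each chart.

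Choose harmonic maps $u_i:B(y_i,10)\to\RR^n$ which converge to the identity and satisfy $u_i(y_i)=0$. In each chart they converge in $C^2$ to an isometry. So for large $i$ they are coordinates on a neighborhood of $y_i$ with image $\BB_2$. The coefficients of the inverse metric in these coordinates are $g_i^{ab}\partial_au_i^k\partial_bu_i^l$, and they converge to $\delta^{kl}$ in $\|\cdot\|_{\BB_2}$. Hence $\rho(y_i)\geq2$ for large $i$, a contradiction.
\end{proof}

By volume convergence, it follows that $\Reg$ is exactly the set of points of $X$ with tangent cone $\RR^n$. We now exclude singularities of codimension two by the slicing argument of \cite{CN15}, with Lemma \ref{lem-flat} in place of an upper bound on the Ricci curvature.

\begin{prop}\label{prop-codim}
A complete limit of the form $X=\RR^{n-2}\times C(Z)$ is $\RR^n$.
\end{prop}

\begin{proof}
Let $x=(0,o)$, where $o$ is the vertex of $C(Z)$. Tangent cones at points outside $\RR^{n-2}\times\{o\}$ split off $\RR^{n-1}$, so these points lie in $\Reg$. If $X\neq\RR^n$, then $\rho(x)=0$.

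Let $u_i:B(x_i,2)\to\RR^{n-2}$ be harmonic splitting maps converging to the projection. By Theorem \ref{thm-CN} there are $\tau_i\to0$ and $z_i\to0$ with the following property. On every ball of radius at most $1$ centered on $\Sigma_i:=u_i^{-1}(z_i)\cap\overline{B(x_i,1/2)}$, a linear transform of $u_i$ is a $\tau_i$-splitting map. The convergence of $u_i$ is $C^1$ on $\Reg$, so every point of $\{0\}\times C(Z)$ near $x$ is a limit of points of $\Sigma_i$. If $y_i$ minimizes $\rho$ on $\Sigma_i$, then $\rho(y_i)\to0$ and hence $y_i\to x$.

Rescale so that $\rho(y_i)=1$. Apply the splitting property on balls about $y_i$ whose radii tend to infinity slowly. We obtain a complete limit $X'=\RR^{n-2}\times S$, and linear transforms of $u_i-z_i$ converge to its projection onto $\RR^{n-2}$. The set $\Reg$ of $X'$ has the form $\RR^{n-2}\times S_0$, with $S_0$ open and non-empty. As before, points of $\{0\}\times S_0$ are limits of points of $\Sigma_i$, so $\rho\geq1$ there. Thus $S_0$ is also closed, and $S_0=S$.

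By Lemma \ref{lem-flat}, $X'$ is smooth and Ricci flat. So $S$ is a complete flat surface, and \eqref{NC} forces $X'=\RR^n$. Proposition \ref{prop-eps} now gives $\rho(y_i)\to\infty$, a contradiction.
\end{proof}

A ball $B(x,t)$ is called \emph{$(j,\delta)$-symmetric} if it is $\delta t$-close, in the pointed Gromov--Hausdorff sense, to the ball of radius $t$ about a vertex of a metric cone $\RR^j\times C(Z)$.

\begin{coro}\label{coro-vol}
For $s\leq t\leq cD(x)$ we have $\vol\big(B(x,t)\cap\{\rho\leq s\}\big)\leq C(s/t)^{3-\alpha/2}\,t^n$.
\end{coro}

\begin{proof}
There is $\delta>0$ such that $\rho(y)\geq\delta s$ whenever $B(y,s)\Subset\Omega$ is $(n-2,\delta)$-symmetric. Indeed, otherwise take $\delta_i\to0$ and rescale $\sqrt{\delta_i}\,s_i$ to $1$. The limit contradicts Propositions \ref{prop-codim} and \ref{prop-eps}. Now apply the first part of Theorem \ref{thm-CN} with $k=n-3$ and $\tau=\min\{\delta,\alpha/2\}$.
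\end{proof}

We also record a standard consequence of volume comparison.

\begin{lemma}\label{lem-scales}
For $\delta>0$ there is $N=N(n,v,\delta)$ with the following property. Let $(s_l)$ be radii with $s_0\leq t$ and $s_{l+1}\leq s_l/2$.
\begin{enumerate}
\item If $y\in\Omega$ and $t=D(y)/2$, then all but $N$ of the balls $B(y,s_l)$ are $(0,\delta)$-symmetric.
\item If $X=\RR^j\times C(Z)$ is a complete limit and $y\in X$ has distance $t>0$ from $\RR^j\times\{o\}$, then all but $N$ of the balls $B(y,s_l)$ are $(j+1,\delta)$-symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
The volume ratio at $y$ is monotone and bounded. So for each $k$, all but a bounded number of the $s_l$ satisfy $s_l\leq t/k$ and have a drop of at most $1/k$ in the volume ratio between the radii $s_l/k$ and $ks_l$. Any limit of rescalings at such scales, with $k\to\infty$, is a metric cone with vertex at the base point, by Theorem \ref{thm-CC}. In case (2) it splits off $\RR^j$ and, in addition, the line coming from the ray of $C(Z)$ through $y$. So it suffices to take $k$ large.
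\end{proof}

\section{Integral estimates}\label{sec-integral}

\begin{prop}[Harnack inequality]\label{prop-harnack}
For $\sigma\in(0,1)$ there is $C_\sigma$ with the following property. If $D(x)\geq C_\sigma t$, and $B(y,s)$ and $B(y',s')$ are regular balls in $B(x,t)$ with $s,s'\in[\sigma t,t]$, then $\theta(y,s)\leq C_\sigma\theta(y',s')$.
\end{prop}

\begin{proof}
Otherwise a sequence of counterexamples with $t=1$ and $C_\sigma\to\infty$ has a complete limit $X$. By Theorem \ref{thm-CC}, $\Reg$ is connected. So the closures of the two limit balls lie in a compact connected set $K\subset\Reg$. Join points of the first ball to the center of the second by chains of small balls along $K$, and apply Lemma \ref{lem-doubling}. This gives the inequality for large $i$ with a constant independent of $i$, a contradiction.
\end{proof}

Since $\Reg$ is dense in every complete limit, there is $\sigma_0>0$ such that every ball $B(x,t)$ with $t\leq\sigma_0D(x)$ contains a regular ball of radius $\sigma_0t$. We measure the scalar curvature on these balls only:
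\[
\bar\theta(x,t):=\sup\{\theta(y,\sigma_0t):B(y,\sigma_0t)\subset B(x,t)\text{ is regular}\}.
\]
By \eqref{rough}, $\bar\theta\leq C$. By Proposition \ref{prop-harnack}, for every $L\geq1$ there is $C_L$ such that
\begin{equation}\label{compare}
\bar\theta(y,s)\leq C_L\,\bar\theta(x,t)\qquad\text{if }d(x,y)\leq Lt,\quad t/L\leq s\leq Lt,\quad D(x)\geq C_Lt.
\end{equation}

\begin{lemma}\label{lem-layers}
For $s\leq t\leq cD(x)$,
\begin{align*}
\int_{B(x,t)\cap\{4s\leq\rho\leq16s\}}\R&\leq Ct^{n-2}\Big(\frac st\Big)^{1-\alpha/2}\sup_{y\in B(x,t)}\bar\theta(y,s),\\
\int_{B(x,t)\cap\{\rho\geq4t\}}\R&\leq Ct^{n-2}\,\bar\theta(x,t).
\end{align*}
\end{lemma}

\begin{proof}
Take a maximal $s$-separated subset of the first domain of integration. By Corollary \ref{coro-vol} and \eqref{NC}, it has at most $C(s/t)^{3-\alpha/2-n}$ points $y$. The balls $B(y,s)$ cover the domain and are regular. By Proposition \ref{prop-harnack}, each contributes at most $Cs^{n-2}\bar\theta(y,s)$. The second domain is covered by boundedly many regular balls of radius $t$.
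\end{proof}

Now let $X$ be a connected limit such that Lemma \ref{lem-flat} applies with $U=\Reg$. Let $N_i:=\bar\theta(x_i,t_0)$ for a fixed $t_0\leq cD(x_i)$, and assume $N_i>0$. Then $N_i\to0$. By Proposition \ref{prop-harnack} and Lemma \ref{lem-morrey}, the hypotheses of Proposition \ref{prop-lin} hold near every point of $\Reg$. Hence
\begin{equation}\label{defT}
N_i^{-1}G(g_i)\,d\mu_{g_i}\longrightarrow T
\end{equation}
for a stress $T$ on $\Reg$. We regard $|T|$ as a measure on $X$ which gives no mass to $X\setminus\Reg$. For $y\in X$ choose $y_i\to y$ and set
\[
\hat\theta(y,s):=\limsup_{i\to\infty}N_i^{-1}\bar\theta(y_i,s).
\]
This is finite and satisfies \eqref{compare}.

\begin{lemma}[Removable singularities]\label{lem-remove}
Let $z\in X$ and $t\leq cD(z)$. Assume that
\begin{equation}\label{hyp-decay}
\hat\theta(y,s)\leq A(s/t)^\alpha\qquad\text{for }y\in B(z,2t),\ s\leq t.
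\end{equation}
Then $|T|(B(z,t))\leq CAt^{n-2}$. If a compact set $K\subset X$ is covered by such balls, then \eqref{div} holds for every smooth vector field $W$ on $\Reg$ which vanishes outside $K$ and has $|W|+|\nabla W|$ bounded.
\end{lemma}

\begin{proof}
Passing to the limit in Lemma \ref{lem-layers}, with the help of \eqref{compare}, we get
\begin{equation}\label{layer}
|T|\big(B(z,t)\cap\{4s<\rho<16s\}\big)\leq CAt^{n-2}(s/t)^{1+\alpha/2}.
\end{equation}
Summing over dyadic $s$ and adding the region $\rho>4t$ proves the first claim. For the second, let $\chi_s:\Reg\to[0,1]$ be smooth, equal to $0$ where $\rho\leq5s$ and to $1$ where $\rho\geq15s$, with $|\nabla\chi_s|\leq C/s$. Then \eqref{div} holds for $\chi_sW$. By \eqref{layer}, the term containing $\nabla\chi_s$ is $O(s^{\alpha/2})$. Let $s\to0$.
\end{proof}

\section{Decay near cones}\label{sec-decay}

\begin{prop}\label{prop-decay}
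For each $j\in\{0,\dots,n-2\}$ there are $\Lambda_j\geq4$ and $\delta_j>0$ with the following property. If $B(x,t/\delta_j)\Subset\Omega$ is $(j,\delta_j^2)$-symmetric, then
\[
\bar\theta(x,t)\leq\Lambda_j^{-\alpha}\,\bar\theta(x,\Lambda_jt).
\]
\end{prop}

\begin{proof}
We use downward induction on $j$. Fix $\Lambda\geq4$, and suppose that no $\delta_j$ works for $\Lambda_j=\Lambda$. We will bound $\Lambda$ in terms of $n,\varepsilon,v$.

Take counterexamples with $t=1$ and $\delta_j\to0$. They converge to a complete limit $X=\RR^j\times C(Z)$ with base point $x=(0,o)$. Let $r:=d(x,\cdot)$. Lemma \ref{lem-flat} applies to $r^2/2$ and to the linear coordinates $z$ on $\RR^j$. Since $N_i:=\bar\theta(x_i,1)>0$, we obtain a stress $T$ as in \eqref{defT}, and
\begin{equation}\label{contra}
\hat\theta(x,1)=1,\qquad\hat\theta(x,\Lambda)\leq\Lambda^\alpha.
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{We have $|T|(B(x,b))\leq Cb^{n-2}\hat\theta(x,b)$ for all $b>0$, and \eqref{div} holds for $W=f(r)\nabla r$ whenever $f\in C_c^\infty(0,\infty)$.}
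\medskip

Assume the claim for the moment. The annulus $\{1<r<2\}$ contains a regular ball of definite radius, so $|T|(1\leq r\leq2)\geq c$ by Proposition \ref{prop-harnack}. Lemma \ref{lem-flux}, the claim, \eqref{compare} and \eqref{contra} give
\[
c\leq C\Lambda^{-q}\,|T|(\Lambda\leq r\leq2\Lambda)\leq C\Lambda^{n-2+\alpha-q}.
\]
As $q>n-2+\alpha$, this is the required bound on $\Lambda$.

If $X=\RR^n$, then $\rho=\infty$ and the claim is immediate from Proposition \ref{prop-harnack}. By Proposition \ref{prop-codim}, this covers the case $j=n-2$. So let $j\leq n-3$ and $X\neq\RR^n$, and assume the proposition for $j+1$. Let $w$ be the distance to $\RR^j\times\{o\}$. On $\Reg$ the function $w$ is positive and smooth, and $\nabla^2(w^2/2)=g-|dz|^2$.

\medskip\noindent\emph{Step 1: the region $w>0$.} Let $w(y)>0$, and consider the scales $s_l=\Lambda_{j+1}^{-l}w(y)$ for $l\geq1$. By Lemma \ref{lem-scales}, the ball $B(y,s_l/\delta_{j+1})$ is $(j+1,\delta_{j+1}^2/2)$-symmetric for all but $C$ indices $l$. For these $l$, the induction hypothesis applied to the approximating manifolds gives $\hat\theta(y,s_l)\leq\Lambda_{j+1}^{-\alpha}\hat\theta(y,s_{l-1})$. For the remaining $l$ we use \eqref{compare}. Altogether,
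\[
\hat\theta(y,s)\leq C\big(s/w(y)\big)^\alpha\,\hat\theta(y,w(y))\qquad\text{for }s\leq w(y).
\]
By \eqref{compare} and Lemma \ref{lem-remove},
\begin{equation}\label{offspine}
|T|\big(B(y,w(y)/4)\big)\leq Cw(y)^{n-2}\,\hat\theta(y,w(y)).
\end{equation}
Moreover, \eqref{div} holds for smooth fields $W$ on $\Reg$ which have $|W|+|\nabla W|$ bounded and vanish outside a compact subset of $\{w>0\}\subset X$.

\medskip\noindent\emph{Step 2: a rough bound near $w=0$.} Let $P:=\{|z|\leq2,\ w\leq2\}$. Iterating \eqref{compare} gives $\hat\theta(y,w(y))\leq Cw(y)^{-C}\hat\theta(x,1)$ for $y\in P$ with $w(y)>0$. Cover each set $P\cap\{s\leq w\leq2s\}$ by at most $Cs^{-n}$ balls as in \eqref{offspine}, and sum over dyadic $s$. We find an integer $k=k(n,\varepsilon,v)\geq2$ such that
\begin{equation}\label{poly}
\int_Pw^{k-1-\alpha}\,d|T|\leq C\hat\theta(x,1).
\end{equation}

\medskip\noindent\emph{Step 3: an improved bound near $w=0$.} Let $\xi(z)\in[0,1]$ be a cut-off function which equals $1$ for $|z|\leq1$ and $0$ for $|z|\geq2$. For small $s$, let $\psi(w)$ increase from $0$ to $1$ on $[s,2s]$, equal $1$ on $[2s,1]$, and decrease to $0$ on $[1,2]$. For $W=\xi^k\psi\,w^{-\alpha}\nabla w$,
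\[
\nabla W=\xi^k\psi\,w^{-1-\alpha}\big(g-|dz|^2-(1+\alpha)dw^2\big)+\xi^k\psi'w^{-\alpha}dw^2+k\xi^{k-1}\psi\,w^{-\alpha}d\xi\otimes dw.
\]
Since $j\leq n-3$, \eqref{cone} gives
\[
\big\langle T,\,g-|dz|^2-(1+\alpha)dw^2\big\rangle\geq\Big(1-\frac{j+1+\alpha}q\Big)|T|\geq\gamma|T|,\qquad\gamma:=1-\frac{n-2+\alpha}q>0.
\]
As $T\geq0$, the term containing $\psi'$ is non-negative on $\{s\leq w\leq2s\}$. So \eqref{div} yields
\[
\gamma\int\xi^k\psi\,w^{-1-\alpha}\,d|T|\leq C|T|(P\cap\{w\geq1\})+C\int\xi^{k-1}\psi\,w^{-\alpha}\,d|T|.
\]
All these integrals are finite by Step 1. Young's inequality $C\xi^{k-1}w\leq\frac\gamma2\xi^k+C'w^k$ allows us to absorb the last term, up to the integral in \eqref{poly}. Letting $s\to0$, we obtain
\[
\int_{B(x,1)}w^{-1-\alpha}\,d|T|\leq C\hat\theta(x,1).
\]
The same argument at scale $b$ gives
\begin{equation}\label{spine}
\int_{B(x,b)}(b/w)^{1+\alpha}\,d|T|\leq Cb^{n-2}\,\hat\theta(x,b).
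\end{equation}

This proves the first part of the claim. For the second, multiply $f(r)\nabla r$ by a function of $w$ which increases from $0$ to $1$ on $[s,2s]$. Step 1 applies to the product. By \eqref{spine}, the error coming from the derivative of the cut-off is $O(s^\alpha)$. Letting $s\to0$ completes the proof.
\end{proof}

\begin{coro}\label{coro-decay}
For $s\leq t\leq cD(x)$,
\[
\bar\theta(x,s)\leq C(s/t)^\alpha\,\bar\theta(x,t)\qquad\text{and}\qquad\theta(x,t)\leq C\bar\theta(x,t).
\]
\end{coro}

\begin{proof}
By Lemma \ref{lem-scales}, Proposition \ref{prop-decay} with $j=0$ applies at all but $C$ of the scales $\Lambda_0^{-l}t$. At the remaining scales use \eqref{compare}. This proves the first inequality. Together with \eqref{compare}, it gives $\bar\theta(y,s)\leq C(s/t)^\alpha\bar\theta(x,t)$ for $y\in B(x,t)$. Insert this into Lemma \ref{lem-layers} and sum over dyadic $s$ to obtain the second.
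\end{proof}

\section{Rigidity of pinched manifolds and ends}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{main-I}]
By the Bishop--Gromov inequality, $\Omega=B(p,1/4)$ satisfies the main assumption with $c(n)v$ in place of $v$. Since $\bar\theta\leq C$, Corollary \ref{coro-decay} gives $\theta(x,t)\leq Ct^\alpha$ for all $x\in B(p,1/8)$ and $t\leq c$. The remaining radii follow by a covering argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-II}]
The first statement is the case $U_i=M$ of the second. Fix $t>0$. For large $i$, geodesics of length less than $t$ starting at $p$ lift to $U_i$, so $B(p_i,t)$ is mapped onto $B(p,t)$. Theorem \ref{main-I}, applied at scale $t_i$, gives
\[
\int_{B(p,t)}\R\leq\int_{B(p_i,t)}\R\leq Ct^{n-2}(t/t_i)^\alpha\longrightarrow0.
\]
Hence $\R=0$, and $\Ric=0$ by \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-III}]
(1) We may assume that $M$ is non-compact. Let $K$ be a closed ball so large that $\Omega=M\setminus K$ satisfies the main assumption, and let $r:=d(K,\cdot)=D$. In this proof, constants may also depend on $(M,g)$ and $K$.

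The Ricci curvature is non-negative along shortest geodesics to $K$. By Laplacian comparison, $\nu:=n\,d\mu-\Delta(r^2/2)$ is therefore a non-negative measure on $\Omega$, and $\Div(r^{1-n}\nabla r)=-r^{-n}\nu$. Test this identity with a function of $r$ which increases linearly from $0$ to $1$ on $[1,2]$ and decreases linearly to $0$ on $[t,2t]$. This gives
\begin{equation}\label{end-vol}
\int_{\{2\leq r\leq t\}}r^{-n}\,d\nu+t^{-n}\vol\{t\leq r\leq2t\}\leq C\qquad\text{for }t\geq2.
\end{equation}

Fix $c_1>0$ so small that \eqref{compare} and Corollary \ref{coro-decay} apply on balls $B(x,c_1r(x))$, and set
\[
\Theta(t):=\sup_{r(x)=t}\bar\theta(x,c_1t)\leq C.
\]
Every point of $\{t\leq r\leq2t\}$ is joined to $\{r=t\}$ by a geodesic of length at most $t$ inside this set. By \eqref{end-vol} and \eqref{NC}, the set is covered by boundedly many balls of radius $c_1t$. So \eqref{compare} and Corollary \ref{coro-decay} imply
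\begin{equation}\label{end-mass}
\int_{\{t\leq r\leq2t\}}\R\leq Ct^{n-2}\,\Theta(t)
\end{equation}
for large $t$. The same bound holds on a slightly larger annulus.

We claim that there is $\Lambda\geq4$ such that $\Theta(\Lambda t)\geq2\Theta(t)$ for all large $t$. Since $\Theta$ is bounded, this forces $\Theta(t)=0$ for large $t$, and \eqref{end-mass} finishes the proof.

Fix $\Lambda\geq4$, and suppose that $\Theta(\Lambda t_i)<2\Theta(t_i)$ for some $t_i\to\infty$. Choose $x_i$ with $r(x_i)=t_i$ and
\[
N_i:=\bar\theta(x_i,c_1t_i)\geq\Theta(t_i)/2>0.
\]
Rescale $t_i$ to $1$. By \eqref{end-vol} and \eqref{NC}, the sets $\{L^{-1}\leq r\leq L\}$ are uniformly totally bounded for each $L$. We can thus take a limit of $\{r>0\}$. Let $X$ be its component containing the limit of the points $x_i$. The function $r:X\to(0,\infty)$ is proper.

By \eqref{end-vol}, the rescaled measures $\nu$ tend to zero locally. So $u=r^2/2$ satisfies $\Delta u=n$ and $|\nabla u|^2=2u$ on $\Reg$. Lemma \ref{lem-flat} applies, and we obtain a stress $T$ as in \eqref{defT}. By Corollary \ref{coro-decay}, condition \eqref{hyp-decay} holds near every point of $X$. Lemma \ref{lem-remove} then shows that the hypotheses of Lemma \ref{lem-flux} are satisfied. Using the choice of $N_i$ and \eqref{end-mass}, we conclude that
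\[
c\leq|T|(\tfrac12\leq r\leq2)\leq C\Lambda^{-q}\,|T|(\Lambda\leq r\leq2\Lambda)\leq C\Lambda^{n-2-q}.
\]
The constants do not depend on $\Lambda$, so this is impossible for large $\Lambda$. The claim follows.

(2) For $m>2(n-2)$, take a metric on $\RR^n$ which for large $r$ equals
\begin{equation}\label{example}
dr^2+\varphi(r)^2g_{S^{n-1}},\qquad\varphi(r):=r-r^{1-m}.
\end{equation}
It is complete and non-collapsed at infinity. Put $\beta(r):=(m-1)r^{-m-2}$. As $r\to\infty$, the radial and tangential sectional curvatures satisfy
\begin{equation}\label{example-curv}
K_{\rm rad}=-\frac{\varphi''}\varphi\sim m\beta,\qquad K_{\rm tan}=\frac{1-\varphi'^2}{\varphi^2}\sim-2\beta.
\end{equation}
The Ricci eigenvalues are $(n-1)K_{\rm rad}$ and, with multiplicity $n-1$, $K_{\rm rad}+(n-2)K_{\rm tan}$. They are positive for large $r$. Their ratios to $\R$ converge to
\[
\frac m{2(m-n+2)}\qquad\text{and}\qquad\frac{m-2n+4}{2(n-1)(m-n+2)}.
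\]
These numbers tend to $\frac12$ and $\frac1{2(n-1)}$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-cones}]
Suppose $\Lambda(\mathcal C)<\frac12$. By compactness of the unit sphere in $\mathcal C$, all elements of $\mathcal C$ satisfy \eqref{P} with a common $\varepsilon$. The only Ricci flat element of $\mathcal C$ is zero, so Theorem \ref{main-III} gives the first assertion.

Suppose $\Lambda(\mathcal C)>\frac12$. Then some element of $\mathcal C$ has $G(e,e)<0$ for a unit vector $e$. Average it over the stabilizer $O(n-1)$ of $e$. By \eqref{G-sec} below and the positivity of $\Ric(e,e)$, the average has $K_{\rm tan}<0<K_{\rm rad}$. Averaging over $O(n)$ shows that $\mathcal C$ also contains the curvature tensor of the round sphere. By convexity, $\mathcal C$ contains every $O(n-1)$-invariant tensor with $K_{\rm rad}>0$ and $|K_{\rm tan}|/K_{\rm rad}$ sufficiently small. In view of \eqref{example-curv}, the metric \eqref{example} with $m$ large is the required example.
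\end{proof}

\appendix
\section{Curvature constraints}\label{app-curv}

Let $e_1,\dots,e_n$ be orthonormal, and let $K_{ij}$ be the sectional curvature of the plane $e_i\wedge e_j$. Then
\begin{equation}\label{G-sec}
\Ric(e_n,e_n)=\sum_{j<n}K_{jn},\qquad G(e_n,e_n)=\sum_{i<j<n}K_{ij}.
\end{equation}

\begin{prop}
Assume $\R\geq0$ and let $\delta>0$. Each of the following conditions implies \eqref{P}, with $\varepsilon$ depending only on $n$ and on $\delta$ or $\kappa$.
\begin{enumerate}
\item For some $1\leq k\leq n-2$, we have $\sum_{j=1}^kK_{jn}\geq\delta\R$ in every orthonormal frame.
\item $n\geq5$, $\Ric\geq\delta\R\,g$, and all isotropic curvatures are at least $\delta\R$.
\item $n\geq4$, $g$ is K\"ahler, and $\Ric\geq\delta\R\,g$.
\item $\Ric_{\max}\leq\kappa\Ric_{\min}$ with $1\leq\kappa<n-1$.
\end{enumerate}
Pointwise pinching of the sectional curvature is case (1) with $k=1$. For $n\geq4$, PIC1 pinching implies (1) with $k=2$.
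\end{prop}

\begin{proof}
In case (1), both expressions in \eqref{G-sec} are positive linear combinations of sums of the given type. In case (2), reversing $e_4$ and averaging gives $K_{13}+K_{14}+K_{23}+K_{24}\geq\delta\R$, and $G(e_n,e_n)$ is a positive linear combination of such sums. In case (3), the Ricci eigenvalues occur in pairs, so $\R\geq2\Ric_{\max}+2\delta\R$. In case (4), we have $(1+\frac{n-1}\kappa)\Ric_{\max}\leq\R\leq n\kappa\Ric_{\min}$. Finally, every weakly PIC1 curvature tensor satisfies $K_{13}+K_{23}\geq0$.
\end{proof}

\section{Structure of non-collapsed limit spaces}

The following results are local. They concern $n$-dimensional regions with $\Ric\geq0$ which satisfy \eqref{NC}, and their Gromov--Hausdorff limits.

\begin{theo}[\cite{Col,CC96,CC97,CC00}]\label{thm-CC}\leavevmode
\begin{enumerate}
\item The volume measures converge to the Hausdorff measure $\mathcal H^n$. A ball with almost Euclidean volume is close to a Euclidean ball. If the volume ratio at a point is almost constant over a long range of scales, then the corresponding ball is close to a ball in a metric cone with vertex at that point.
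\item A complete limit which contains a line splits. The projection onto a Euclidean factor is, on any fixed ball, a limit of harmonic $\tau_i$-splitting maps (in the sense of \cite{CN15}) with $\tau_i\to0$.
\item Tangent cones are metric cones, and those which split off $\RR^{n-1}$ are $\RR^n$. The points whose tangent cones are not $\RR^n$ form a set of dimension at most $n-2$. In a complete limit, the complement of a closed set with $\mathcal H^{n-1}$-measure zero is connected.
\end{enumerate}
\end{theo}

\begin{theo}[\cite{CN13,CN15}]\label{thm-CN}\leavevmode
\begin{enumerate}
\item (Quantitative stratification) Let $s\leq t\leq cD(x)$. The set of $y\in B(x,t)$ such that no ball $B(y,s')$ with $s\leq s'\leq t$ is $(k+1,\tau)$-symmetric has volume at most $C(n,v,\tau)(s/t)^{n-k-\tau}t^n$.
\item (Slicing) For $\tau>0$ there is $\delta(n,\tau)>0$ with the following property. Let $u:B(x,2)\to\RR^{n-2}$ be a harmonic $\delta$-splitting map with $u(x)=0$. Then for all $z\in\BB_1$ outside a set of measure at most $\tau$, the set $u^{-1}(z)\cap B(x,1)$ is non-empty. Moreover, for each of its points $y$ and each $s\leq1$, there is $A\in GL(n-2)$ such that $A\circ u$ is a $\tau$-splitting map on $B(y,s)$.
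\end{enumerate}
\end{theo}

\end{document}
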